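\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathbb T}
\newcommand{\ol}[1]{\overline{#1}}

\title{A short proof of the local minimality criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Au\ss{}enhofer, Chasco, Dikranjan and Dom\'{\i}nguez proved that local minimality of a dense subgroup $H$ of a Hausdorff group $G$ amounts to local minimality of $G$ together with local essentiality of $H$. We give a shorter proof, valid for all groups, by admitting non-Hausdorff topologies on $G$.

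We also prove their embedding theorem for locally quasi-convex locally minimal groups by means of an explicit diagonal map, without free abelian topological groups or duality theorems.

Keywords: locally minimal group, minimal group, locally essential subgroup, almost minimal group, locally quasi-convex group

MSC 22A05, 54H11
\end{abstract}

\section{Introduction}

The study of minimal groups, those Hausdorff groups whose topology cannot be weakened to another Hausdorff group topology, goes back to Choquet, Do\"{\i}tchinov \cite{Do} and Stephenson \cite{St}. One of its basic tools is the criterion of Stephenson \cite{St}, Prodanov \cite{P} and Banaschewski \cite{B} for minimality of a dense subgroup. Morris and Pestov \cite{MP} defined the wider class of locally minimal groups, and Au\ss{}enhofer, Chasco, Dikranjan and Dom\'{\i}nguez carried the criterion over to that class \cite[Theorem 3.5]{ACDD2}. The later accounts known to us, such as \cite{XDST} and \cite{DHP}, quote this local minimality criterion without giving another proof.

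Our main purpose is to simplify its proof (Theorem \ref{crit}). Let $H$ be dense in $(G,\tau)$, and consider three conditions on a group topology $\sigma\le\tau$:
\[
\text{(i) $\sigma|_H$ is Hausdorff;}\qquad
\text{(ii) $\sigma$ is Hausdorff;}\qquad
\text{(iii) $\sigma=\tau$.}
\]
Restrict attention to those $\sigma$ that retain a suitably small neighborhood of the identity. Then local essentiality of $H$ turns out to mean (i)$\Rightarrow$(ii), local minimality of $G$ means (ii)$\Rightarrow$(iii), and local minimality of $H$ means (i)$\Rightarrow$(iii). The criterion just splits one implication into two.

The proof in \cite{ACDD2} consists of three separate computations with closures, two for necessity and one for sufficiency. In \S\ref{sec:crit} the first two become instances of one statement. The third, in which a topology is built by hand and four of its properties are established in turn, is replaced by a pull-back. Both directions rest on the same one-line observation (Lemma \ref{dense}(a)). The classical criterion is not assumed; it comes out as a special case.

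The tools are familiar. Extending a homomorphism into a completion is a standard device in the theory of minimal groups (see \cite{B,DPS}), and the quotient $G/N$ already serves to test essentiality in \cite{ACDD2}. Megrelishvili and Shlossberg \cite{MS} study the restriction map $\sigma\mapsto\sigma|_H$ on Hausdorff topologies, and record that $\sigma|_H=\tau|_H$ forces $\sigma=\tau$ when $H$ is dense. What we add is the arrangement of the proof around (i)--(iii).

In \S\ref{sec:alm} we turn to the other principal result of \cite{ACDD2}, which embeds each locally quasi-convex locally minimal group in an almost minimal one (Theorem \ref{embedding}). The original proof uses free abelian topological groups, their duals, compact covering maps and a completeness theorem for character groups. A product of two groups of circle-valued functions replaces all of these. Results of \cite{ACDD2} are numbered as in its arXiv version, and none of them is used in our proofs.

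\section{Background}

\paragraph{Notation and terminology}
A \emph{topological group} $(G,\tau)$ is always Hausdorff, as the definition of local minimality requires. An auxiliary \emph{group topology} $\sigma$ need not be. We write $\sigma\le\tau$ if $\sigma$ is coarser than $\tau$, and $\V_\sigma$ for the filter of $\sigma$-neighborhoods of the identity $e$. We put $N_\sigma=\bigcap\V_\sigma$.

Let $V\in\V_\tau$. The group $(G,\tau)$ is \emph{$V$-locally minimal} if $\tau$ is the only Hausdorff group topology $\sigma\le\tau$ with $V\in\V_\sigma$. A subgroup $H$ is \emph{$V$-locally essential} in $G$ if $\{e\}$ is the only closed normal subgroup $N$ of $G$ with $N\subseteq V$ and $H\cap N=\{e\}$. Both properties persist when $V$ is made smaller. \emph{Locally minimal} and \emph{locally essential} mean that the respective property holds for some $V$; \emph{minimal} and \emph{essential} mean that it holds for $V=G$. Compact groups are minimal.

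We need the following textbook material (see \cite{AT}, Chapter 1 and \S3.6).

\begin{facts}\label{facts}\leavevmode
\begin{itemize}
\item[(A)] For a group topology $\sigma$ on $G$, the $\sigma$-closed neighborhoods of $e$ form a base of $\V_\sigma$, and $N_\sigma$ is a $\sigma$-closed normal subgroup. For a subgroup $H$, the topology $\sigma|_H$ is Hausdorff iff $H\cap N_\sigma=\{e\}$.
\item[(B)] Let $N$ be a closed normal subgroup of $(G,\tau)$, and let $\sigma\le\tau$ be the initial topology of $G\to G/N$. Then the sets $WN$, $W\in\V_\tau$, form a base of $\V_\sigma$, and $N_\sigma=N$.
\item[(C)] Every topological group $L$ is a topological subgroup of its Ra\u{\i}kov completion $\widetilde L$. Every continuous homomorphism from a dense subgroup of a topological group $G$ into $\widetilde L$ extends to a continuous homomorphism $G\to\widetilde L$.
\end{itemize}
\end{facts}

\section{Local minimality criterion}\label{sec:crit}

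\begin{lemma}\label{dense}
Let $H$ be a dense subgroup of $(G,\tau)$.
\begin{itemize}
\item[(a)] If $\sigma\le\tau$ is a group topology on $G$, the set $V\subseteq G$ is $\tau$-closed and $V\cap H\in\V_{\sigma|_H}$, then $V\in\V_\sigma$.
\item[(b)] Every Hausdorff group topology $\rho\le\tau|_H$ on $H$ equals $\sigma|_H$ for some group topology $\sigma\le\tau$ on $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a $\sigma$-open $O\ni e$ with $O\cap H\subseteq V$. The $\tau$-open set $O\setminus V$ misses $H$, so it is empty.

(b) Put $L=(H,\rho)$. By Facts \ref{facts}(C), the inclusion $(H,\tau|_H)\to\widetilde L$ extends to a continuous homomorphism $G\to\widetilde L$. Take for $\sigma$ its initial topology.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.5]{ACDD2}}]\label{crit}
A dense subgroup $H$ of a topological group $(G,\tau)$ is locally minimal precisely when it is locally essential in $G$ and $G$ is locally minimal. In fact, the following hold for every closed $V\in\V_\tau$.
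\begin{itemize}
\item[(a)] If $H$ is $(V\cap H)$-locally minimal, then $G$ is $V$-locally minimal, and $H$ is $U$-locally essential for each $U\in\V_\tau$ with $UU\subseteq V$.
\item[(b)] If $G$ is $V$-locally minimal and $H$ is $V$-locally essential, then $H$ is $(V\cap H)$-locally minimal.
\end{itemize}
\end{theorem}

\begin{proof}
The closed neighborhoods form a base of $\V_\tau$, so it suffices to prove (a) and (b).

(a) Let $\sigma\le\tau$ be any group topology with $V\in\V_\sigma$ and $H\cap N_\sigma=\{e\}$. Then $\sigma|_H$ is Hausdorff, so $\sigma|_H=\tau|_H$ by hypothesis. By Lemma \ref{dense}(a), every $\tau$-closed member of $\V_\tau$ lies in $\V_\sigma$. Hence $\sigma=\tau$.

This covers every Hausdorff $\sigma\le\tau$ with $V\in\V_\sigma$, so $G$ is $V$-locally minimal. It also covers the initial topology $\sigma$ of $G\to G/N$ whenever $N\subseteq U$ is a closed normal subgroup with $H\cap N=\{e\}$, because $UN\subseteq V$ and $N_\sigma=N$. For such an $N$ we get $N=N_\tau=\{e\}$.

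(b) Let $\rho\le\tau|_H$ be a Hausdorff group topology with $V\cap H\in\V_\rho$. Lemma \ref{dense}(b) gives $\sigma\le\tau$ with $\sigma|_H=\rho$, and Lemma \ref{dense}(a) gives $V\in\V_\sigma$. The normal subgroup $N_\sigma$ is $\tau$-closed, lies in $V$, and meets $H$ trivially since $\rho$ is Hausdorff. By local essentiality it is trivial, that is, $\sigma$ is Hausdorff. By local minimality $\sigma=\tau$, and so $\rho=\tau|_H$.
\end{proof}

The choice $U=V=G$ yields the classical criterion.

\begin{corollary}[\cite{B,P,St}]\label{min}
A dense subgroup of a topological group $G$ is minimal precisely when it is essential in $G$ and $G$ is minimal.
\end{corollary}

\begin{remark}
The completion is only a convenience. A reader who wishes to avoid it can obtain Lemma \ref{dense}(b) from the $\tau$-closures $\ol O$ of the sets $O\in\V_\rho$, the filter base used in \cite{ACDD2}. Here is the full verification. By density, each $\ol O$ belongs to $\V_\tau$. Given $O\in\V_\rho$ and $g\in G$, choose a symmetric $P\in\V_\rho$ with $P^3\subseteq O$, and then $h\in H$ with $gh^{-1}\in\ol P$. We have $h^{-1}Ph\in\V_\rho$ and
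\[
\ol P\,\ol P^{\,-1}\subseteq\ol O,\qquad
g\,\ol{h^{-1}Ph}\,g^{-1}\subseteq\ol P^{\,3}\subseteq\ol O .
\]
So the sets $\ol O$ form a base at $e$ for a group topology $\sigma\le\tau$. Finally $\ol O\cap H=O$ for $\rho$-closed $O$, whence $\sigma|_H=\rho$.
\end{remark}

\section{Almost minimal groups}\label{sec:alm}

From now on groups are abelian and written additively.

\subsection{UFSS groups and locally quasi-convex groups}

For $U\subseteq G$ put $(1/n)U=\{x\in G: x,2x,\dots,nx\in U\}$. A topological group is \emph{UFSS} (uniformly free from small subgroups) if these sets form a base at $0$ for some symmetric neighborhood $U$ of $0$. This property clearly passes to subgroups. A group $G$ is \emph{almost minimal} if $G/N$ is UFSS for some closed minimal subgroup $N$.

For $t\in\T=\mathbb R/\mathbb Z$ let $|t|\in[0,1/2]$ be its distance from $0$, and let $\T_+=\{t:|t|\le1/4\}$. Write $G^\wedge$ for the set of continuous homomorphisms $G\to\T$. A subset of $G$ is \emph{quasi-convex} if it equals $\bigcap_{\chi\in S}\chi^{-1}(\T_+)$ for some nonempty $S\subseteq G^\wedge$. The group is \emph{locally quasi-convex} if it has a base at $0$ consisting of such sets. This property clearly passes to products.

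\begin{example}\label{ES}
For a nonempty set $S$, let $E_S$ be the group of all functions $S\to\T$, with the complete metric given by $\|y\|=\sup_s|y(s)|$. Put $D_n=\{y:\|y\|\le 1/(4n)\}$. Observe that
\[
(1/n)\T_+=\{t:|t|\le1/(4n)\}.
\]
Indeed, ``$\supseteq$'' is clear, and if $1/(4n)<|t|\le1/4$, then the least $k$ with $k|t|>1/4$ satisfies $k\le n$ and $k|t|\le1/2$, so $kt\notin\T_+$. Consequently
\[
D_n=\{y: ky(s)\in\T_+\text{ for all }s\in S,\ 1\le k\le n\}=(1/n)D_1 .
\]
Thus $E_S$ is locally quasi-convex and UFSS. In particular, so is $\T$.
\end{example}

\subsection{The embedding theorem}

The two coordinates of the map below are suggested by Propositions 5.5 and 6.10 of \cite{ACDD2}, although the theorem is proved there by a different route.

\begin{theorem}[{\cite[Theorem 6.12]{ACDD2}}]\label{embedding}
Every locally quasi-convex locally minimal group $(G,\tau)$ is a topological subgroup of a complete locally quasi-convex group $A$ that has a compact subgroup $B$ with $A/B$ UFSS and $G\cap B$ minimal. In particular, $A$ is almost minimal.
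\end{theorem}

\begin{proof}
Choose a quasi-convex neighborhood $U=\bigcap_{\chi\in S}\chi^{-1}(\T_+)$ of $0$ for which $G$ is $U$-locally minimal. Let $K=\T^{G^\wedge}$ carry the compact product topology, and define
\[
b:G\to K,\quad b(x)=(\chi(x))_{\chi\in G^\wedge},\qquad
u:G\to E_S,\quad u(x)=(\chi(x))_{\chi\in S}.
\]
The homomorphism $b$ is continuous. It is injective because its kernel lies in every quasi-convex set. Since $u^{-1}(D_1)=U$, we have $u^{-1}(D_n)=(1/n)U\in\V_\tau$, so $u$ is continuous too.

Put $A=K\times E_S$ and $B=K\times\{0\}$. By Example \ref{ES}, $A$ is complete and locally quasi-convex, and $A/B\cong E_S$ is UFSS. The initial topology of $(b,u):G\to A$ is Hausdorff, is coarser than $\tau$, and has $U$ as a neighborhood of $0$. It therefore equals $\tau$, and we may identify $G$ with its image in $A$.

It remains to see that $N=G\cap B$ is minimal. Take closures in $A$ and put $V_n=\ol G\cap(K\times D_n)$. Then $V_1$ is closed, $V_1\cap G=U$ and $V_2+V_2\subseteq V_1$. By Theorem \ref{crit}(a), $G$ is $V_2$-locally essential in $\ol G$. Every nonzero closed subgroup $M$ of $\ol N$ lies in $\ol G\cap B\subseteq V_2$, so $M\cap N=M\cap G\ne\{0\}$. Hence $N$ is essential in the compact group $\ol N$, and Corollary \ref{min} applies.
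\end{proof}

\begin{corollary}[{\cite[Corollary 6.14]{ACDD2}}]\label{complete}
If a locally quasi-convex locally minimal group $G$ is complete, then it is almost minimal.
\end{corollary}

\begin{proof}
In the notation above, $G$ is closed in $K\times E_S$, so $N=\ker u$ is compact. The projection $K\times E_S\to E_S$ is a closed map because $K$ is compact. Its restriction $u:G\to u(G)$ is then closed as well, hence a quotient map. So $G/N\cong u(G)\le E_S$ is UFSS.
\end{proof}

\section{Open questions}

A symmetric neighborhood $U$ of $0$ in $(G,\tau)$ is \emph{GTG} (group topology generating) if the sets $(1/n)U$ form a base at $0$ for a group topology $\sigma$; necessarily $\sigma\le\tau$. The group is \emph{locally GTG} if such neighborhoods form a base at $0$ (see \cite{ACDD1}). Question 7.5 of \cite{ACDD2} asks whether Corollary \ref{complete} extends to locally GTG groups. Our argument gives a positive answer when $G^\wedge$ separates the points of $G$.

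Indeed, let such a $G$ be complete and $U$-locally minimal, with $U$ and $\sigma$ as above. Let $u:G\to E=(G,\sigma)/N_\sigma$ be the canonical map, and pick a symmetric $W\in\V_\sigma$ with $W+W\subseteq U$. Then $u^{-1}(u(W))=W+N_\sigma\subseteq U$. It follows that $(1/n)u(W)\subseteq u((1/n)U)$ for all $n$, so $E$ is UFSS. Since $b$ is injective, it also follows that $(b,u):G\to K\times E$ is an embedding. The proof of Corollary \ref{complete} now applies with $E$ in place of $E_S$. We do not know the answer in the remaining case.

\begin{question}
Let $G$ be complete, locally GTG and locally minimal, and suppose that $G^\wedge$ does not separate its points. Must $G$ be almost minimal?
\end{question}

\end{document}
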